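\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{The exact number of libration points in the restricted five--body
and ring problems with constant or variable mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a test particle, of constant or variable mass, in the field of $N\ge3$
equal primaries forming a regular polygon around a central primary of positive
mass. We prove that, for all values of the parameters, the plane of the primaries
contains exactly $3N$, $4N$ or $5N$ libration points, and we determine when each
case occurs. For a particle of constant mass there is a single critical mass
ratio, asymptotic to $7\zeta(3)N^3/(12\pi^3)$. For the five--body problem ($N=3$)
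we obtain the whole bifurcation diagram in the mass ratio and the mass variation
parameter $\alpha$. It confirms the pattern found numerically for $\alpha\le2.2$
and contains three further regimes. For $\alpha>0$ there are exactly two
out--of--plane points, and all libration points are unstable. The proofs are
analytic and rest on a log--concavity property of the field of the polygon.
\end{abstract}

\section{Introduction}\label{intro}

The libration points organise the motion of the small body in any restricted
problem of celestial mechanics. For two primaries they have been known since Euler
and Lagrange. For more primaries their number is finite (see \cite{Zhou} and the
references there), but it is seldom known exactly. One of the simplest models is
Maxwell's ring, in which $N$ unit masses occupy the vertices of a regular polygon
and a mass $\beta$ occupies its centre.

The case $N=3$ is the restricted five--body problem of Oll\"ongren \cite{Oll}.
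Papadakis and Kanavos \cite{PK} added radiation pressure to it, and Zotos and
Suraj \cite{ZS} found numerically nine or fifteen libration points, according to
the value of $\mu=1/(1+\beta)$. Suraj, Abouelmagd, Aggarwal and Mittal \cite{SAAM}
let the mass of the particle decay at a rate $\alpha$. Their computations, for
$\alpha\le2.2$, indicate that one critical value $\mu^*$ separates nine points
from fifteen, that $\mu^*$ decreases with $\alpha$, that two more points appear on
the $z$--axis, and that all points are unstable when $\alpha>0$.

For general $N$ and constant mass, the counts $3N$ and $5N$ were observed
numerically by Kalvouridis \cite{Kal}; see also \cite{AE}. Bang and Elmabsout
\cite{BE03,BE04} proved, by means of an integral representation of the potential,
that the libration points lie on the rays of symmetry. They found two points on
each ray through a vertex, and one point outside the circle of the primaries on
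each ray bisecting a side. Periodic orbits near the libration points are studied
in \cite{GI}, and their stability in the elliptic problem in \cite{Chu}. The
polygon without a central mass is considered in \cite{FGLM}. Arustamyan et al.\
\cite{ACLPR} proved that a ring potential with a small central mass has
\emph{at least} $5N$ critical points, and gave the generic upper bound $4^{n+2}$
for $n$ arbitrary primaries.

What is missing from these results is a sharp upper bound on the bisecting rays,
inside the circle. Related problems meet a similar obstacle. For two twisted
polygons, Barrab\'es and Cors \cite{BC} obtain exact counts for $N=3,4$ and leave
$N\ge5$ as a conjecture. For equal charges on a regular polygon, Bilogliadov
\cite{Bil} proves uniqueness of the equilibrium on each bisector for potentials
$1/r^{\,p}$ with $p$ close to $2$.

The present paper supplies this bound for every $N\ge3$, every central mass and
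every strength of the centrifugal term. To our knowledge, the resulting exact
count and the uniqueness of the critical mass ratio for all $N$ are new even when
the mass of the particle is constant.

Section~\ref{model} describes the model. Section~\ref{eqpts} contains the main
results, Theorems~\ref{count}--\ref{five}, with their proofs. Stability is treated
in Section~\ref{stab}, and Section~\ref{concl} collects the conclusions.

\section{Structure of the equations of motion}\label{model}

Let $N\ge3$. Masses $m_1=\dots=m_N=1$ form a regular polygon of circumradius
$\ell$, with $m_0=\beta$ at the centre. We assume $\beta>0$ unless stated
otherwise. The configuration rotates with unit angular velocity when the
gravitational constant is
\[
k=\frac{\ell^3}{\beta+s},\qquad s=\frac14\sum_{j=1}^{N-1}\csc\frac{j\pi}{N}.
\]
The mass of the particle is $\gamma=e^{-\alpha t}$ times its initial value, where
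$\alpha\ge0$. We adopt the model of \cite{SAAM}, whose derivation does not depend
on the number of primaries. In synodic coordinates multiplied by $\gamma^{1/2}$,
it is
\begin{gather}
\ddot x-2\dot y=\Omega_x,\qquad \ddot y+2\dot x=\Omega_y,\qquad \ddot z=\Omega_z,
\label{motion}\\
\Omega=k\gamma^{3/2}\sum_{i=0}^N\frac{m_i}{\Delta_i}
+\frac{\alpha^2}{8}(x^2+y^2+z^2)+\frac12(x^2+y^2).\nonumber
\end{gather}
Here $\Delta_i$ is the distance to the $i$--th primary, and the polygon now has
radius $\ell\gamma^{1/2}$. The problem of \cite{SAAM} has $N=3$ and
$\ell=s=1/\sqrt3$. As in that paper, a \emph{libration point} is a critical point
of $\Omega$ for a fixed value of $\gamma$. For $\alpha=0$ these are the equilibria
of the classical ring problem.

Put $p=(p_1,p_2,p_3)=(x,y,z)/(\ell\gamma^{1/2})$ and
$e_j=(\cos\frac{2\pi j}N,\sin\frac{2\pi j}N,0)$. Then
$\Omega=\ell^2\gamma\,W/(\beta+s)$, where
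\begin{gather}
W(p)=\frac{\beta}{|p|}+\sum_{j=1}^N\frac1{|p-e_j|}
+\frac\lambda2(p_1^2+p_2^2)+\frac\nu2p_3^2,\label{W}\\
\kappa=1+\frac{\alpha^2}4,\qquad \lambda=\kappa(\beta+s),\qquad
\nu=(\kappa-1)(\beta+s).\label{par}
\end{gather}
Thus $\gamma$ only fixes the scale, and we must count the critical points of $W$.

\section{Equilibrium points}\label{eqpts}

Until Subsection~\ref{outplane} we work in the plane $p_3=0$, with polar
coordinates $(r,\theta)$. In Subsections~\ref{rays}--\ref{plane} we treat
$\lambda>0$ as independent of $\beta$.

\subsection{Reduction to the rays of symmetry}\label{rays}

We call the rays $\cos N\theta=1$ \emph{vertex rays} and the rays
$\cos N\theta=-1$ \emph{bisectors}. Two formulae will be used repeatedly. The first
consists of beta integrals: for $\xi>c$,
\begin{equation}\label{abel}
\int_\xi^\infty\frac{d\eta}{(\eta-c)^{n}\sqrt{\eta-\xi}}
=\frac{\pi C_n}{(\xi-c)^{n-1/2}},\qquad C_1=1,\quad C_2=\frac12,\quad C_3=\frac38 .
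\end{equation}
The second is the logarithmic derivative of the factorisation of
$\cosh Nv-\cos N\theta$:
\begin{equation}\label{cheb}
\sum_{j=1}^N\frac1{\cosh v-\cos(\theta-2\pi j/N)}
=\frac{N\sinh Nv}{\sinh v\,(\cosh Nv-\cos N\theta)} .
\end{equation}
The next lemma, and the idea of summing over the polygon under an integral sign,
are taken from \cite{BE03,BE04}. We include a proof for completeness.

\begin{lemma}\label{sym}
Every planar critical point of $W$ lies on a vertex ray or a bisector. On these
rays $W_\theta=W_{r\theta}=0$, with $W_{\theta\theta}<0$ on vertex rays and
$W_{\theta\theta}>0$ on bisectors. Each vertex ray carries exactly two critical
points, and both are nondegenerate saddles.
\end{lemma}

\begin{proof}
With $\xi=(r+r^{-1})/2$ we have $|p-e_j|^2=2r(\xi-\cos(\theta-2\pi j/N))$. By
\eqref{abel} and \eqref{cheb}, with $\eta=\cosh v$,
\[
\sum_j\frac1{|p-e_j|}=\frac{N}{\pi\sqrt{2r}}\int_\xi^\infty
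\frac{\sinh Nv}{\sinh v\,(\cosh Nv-\cos N\theta)}\,\frac{d\eta}{\sqrt{\eta-\xi}} .
\]
Hence $W_\theta=-Q\sin N\theta$, where $Q$ is positive and continuous away from
the primaries. This proves the first two assertions.

Write $(1-y)^{-1/2}=\sum a_ny^n$, so that $a_n>0$. On a vertex ray the potential of
the polygon is
\begin{equation}\label{series}
V(r)=N\sum_{n\equiv n'\ (\mathrm{mod}\ N)}a_na_{n'}r^{n+n'}\quad(r<1),\qquad
V(r)=r^{-1}V(r^{-1})\quad(r>1).
\end{equation}
Every term is convex, so $W_{rr}>0$. On each of $(0,1)$ and $(1,\infty)$ the
derivative $W_r$ therefore increases from $-\infty$ to $+\infty$.
\end{proof}

On a bisector, set
\begin{gather*}
c_j=\cos\frac{(2j-1)\pi}N,\qquad d_j^2=1+r^2-2rc_j,\qquad
U(r)=\sum_{j=1}^N\frac1{d_j},\\
g(r)=r^2U'(r),\qquad h(r)=-\frac{g'(r)}{3r^2},\qquad F_\lambda(r)=\lambda r^3+g(r).
\end{gather*}
Then
\begin{equation}\label{F}
r^2W_r=F_\lambda(r)-\beta,\qquad F_\lambda'(r)=3r^2\bigl(\lambda-h(r)\bigr).
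\end{equation}
Moreover,
\begin{equation}\label{gvalues}
g(0)=0,\qquad g(\infty)=-N,\qquad
g(1)=-\frac14\sum_{j=1}^N\csc\frac{(2j-1)\pi}{2N}<-s .
\end{equation}
The inequality holds because, by convexity, $\csc(j\pi/N)$ is at most the mean of
the two values $\csc((2j\pm1)\pi/2N)$.

Differentiation gives $g'=\sum_j[2rc_jd_j^{-3}-3r^2(1-c_j^2)d_j^{-5}]$. With
$r=e^u$, $\xi=\cosh u$ and $d_j^2=2r(\xi-c_j)$, this becomes
\begin{equation}\label{P}
3h(r)=(2r)^{-5/2}P(\xi),\qquad
P(\xi)=\sum_{j=1}^N\frac{3+c_j^2-4c_j\xi}{(\xi-c_j)^{5/2}} .
\end{equation}
We have $P(1)>0$, since $3+c^2-4c=(1-c)(3-c)$. We shall also need
\begin{equation}\label{G}
G(\xi)=-P'(\xi)=\frac32\sum_{j=1}^N\frac{5-c_j^2-4c_j\xi}{(\xi-c_j)^{7/2}} .
\end{equation}

\subsection{Log--concavity on a bisector}\label{concave}

By \eqref{F}, the count depends on how often $h$ takes a given positive value. The
following proposition is the main step of the paper.

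\begin{proposition}\label{key}
For every $N\ge3$ there is $\xi_0=\cosh u_0$, with $u_0>0$, such that $P>0$ on
$[1,\xi_0)$ and $P<0$ on $(\xi_0,\infty)$. Moreover,
\[
\frac{d^2}{du^2}\log P(\cosh u)<0\qquad\text{for }|u|<u_0 .
\]
\end{proposition}

For $N\ge4$ we first use the cancellation between the primaries to confine $\xi_0$
to a short interval. On that interval we reduce log--concavity to a linear
inequality, which can be checked for one primary at a time. The case $N=3$ is done
directly. Put
\[
X=\Bigl(1+\frac32\tan^2\frac\pi N\Bigr)^{1/2}.
\]

\begin{lemma}\label{tail}
If $N\ge4$, then $P(\xi)<0$ for all $\xi\ge X$.
\end{lemma}

\begin{proof}
Let $S(\eta)=\sum_j(\eta-c_j)^{-1}$ and
\[
\psi(\eta)=-\bigl[(\eta^2-1)S'(\eta)\bigr]'
=\sum_j\Bigl[\frac{2(1-c_j^2)}{(\eta-c_j)^3}-\frac{2c_j}{(\eta-c_j)^2}\Bigr].
\]
By \eqref{abel},
$P(\xi)=\frac4\pi\int_\xi^\infty\psi(\eta)(\eta-\xi)^{-1/2}d\eta$, so it suffices
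to prove $\psi<0$ on $(X,\infty)$. Put $m=N/2$ and $\eta=\cosh v$.
Equation~\eqref{cheb} gives $S=N\tanh(mv)/\sinh v$, whence
\[
\psi=-\frac{N\tanh mv}{\sinh^3v\,\cosh^2mv}\,E(v),\qquad
E(v)=\cosh^2mv-2m^2\sinh^2v-m\sinh v\cosh v\coth mv .
\]
We must show that $E(v)>0$ for $v>v_*$, where $\sinh v_*=\sqrt{3/2}\,\tan(\pi/N)$.

For $N=4$ we have $E=(\cosh2v-1)(\cosh2v-4)$ and $\cosh2v_*=4$, as required.

Let $N\ge5$ and $\sigma=m\sinh v_*$. The derivative of
$\operatorname{arsinh}(\sqrt{3/2}\tan y)$ is at least $\sqrt{3/2}$ on $[0,\pi/2)$.
Therefore
\[
\sigma\ge mv_*\ge\sqrt{3/2}\;\pi/2>1.92,\qquad \cosh^2mv_*>12,\qquad
\coth mv_*<1.05 .
\]
Both $\sigma$ and $X$ decrease with $N$, and $X<1.34$. For $v\ge v_*$ it follows
that
\[
m\tanh v\tanh mv\ge(\sigma/X)\tanh mv_*>1,
\]
so $\cosh mv/\sinh v$ increases. Hence
\[
\frac{E(v)}{\sinh^2v}=\frac{\cosh^2mv}{\sinh^2v}-2m^2-m\coth v\coth mv
\]
increases on $[v_*,\infty)$. It remains to check that
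$E(v_*)=\cosh^2mv_*-2\sigma^2-\sigma X\coth mv_*$ is positive.

If $N\ge6$, then $\sigma^2\le9/2$ and $X^2\le3/2$, so
$E(v_*)>12-9-2.6\cdot1.05>0$. If $N=5$, then
$\sinh^2v_*=\frac32(5-2\sqrt5)$. This gives $\sigma^2<5$, $\sigma X<3$ and
$e^{v_*}>2.228>e^{0.8}$. Thus $\cosh^2mv_*>\cosh^22>14$ and
$E(v_*)>14-10-3.15>0$.
\end{proof}

\begin{lemma}\label{kernel}
Let $c<1<\xi<\xi_0\le3-2c$ and $\delta=\xi_0-\xi$. Define
\[
L[f]=-f'(\xi)-\frac4\delta f(\xi)+\frac4{\delta^2}\int_\xi^{\xi_0}f(\eta)\,d\eta .
\]
Then $(\xi^2-1)L[f]<\xi f(\xi)$ for each of the functions
\[
f_1(\eta)=(\eta-c)^{-5/2},\qquad f_2(\eta)=(\xi_0-\eta)(\eta-c)^{-7/2}.
\]
\end{lemma}

\begin{proof}
Put $a=\xi-c$ and $t=\delta/a$. From $a(1+t)=\xi_0-c\le3(1-c)$ we get
$0<\xi-1=a-(1-c)\le a(2-t)/3$. Hence $0<t<2$ and
\[
\frac{a\xi}{\xi^2-1}>\frac a{2(\xi-1)}\ge\frac3{4-2t}.
\]
It is therefore enough to prove $aL[f]/f(\xi)<3/(4-2t)$.

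For $f_1$, the bound $(1+y)^{-5/2}\le(1+y)^{-2}$ gives
\[
\frac{aL[f_1]}{f_1(\xi)}=\frac52-\frac4t+\frac4{t^2}\int_0^t(1+y)^{-5/2}dy
\le\frac52-\frac4{1+t}.
\]
The right side is at most $\frac12<\frac34$ for $t\le1$, and less than
$\frac76<\frac32$ for $1\le t<2$. In both cases it is less than $3/(4-2t)$.

For $f_2$,
\[
\frac{aL[f_2]}{f_2(\xi)}=\frac72-\frac3t+\frac{4J}{t^2},\qquad
J=\int_0^t\Bigl(1-\frac yt\Bigr)(1+y)^{-7/2}dy
=\frac25-\frac{4\bigl(1-(1+t)^{-3/2}\bigr)}{15t}.
\]
With $w=\sqrt{1+t}$ we have
\[
\frac tJ=\frac{15w^3(w+1)^2}{2(3w^3+6w^2+4w+2)} .
\]
The identity
\[
45w^3(w+1)^2-2(7w^2-1)(3w^3+6w^2+4w+2)=(w-1)^2(3w^3+12w^2+16w+4)
\]
shows that $t/J\ge(7w^2-1)/3$, that is, $J\le3t/(6+7t)$. Consequently
\[
\frac3{4-2t}-\frac{aL[f_2]}{f_2(\xi)}
\ge\frac3{4-2t}+\frac1t+\frac{14}{6+7t}-\frac72
=\frac{49t(t-1)^2+(21t^2-43t+24)}{2t(2-t)(6+7t)} .
\]
This is positive, because $43^2<4\cdot21\cdot24$.
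\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} for $N\ge4$]
The largest of the $c_j$ is $c_1=\cos(\pi/N)\ge1/\sqrt2$, and
$X^2=(3-c_1^2)/(2c_1^2)$. Hence
\[
(5-c_1^2)^2-16c_1^2X^2=(1-c_1^2)^2,\qquad
(3-2c_1)^2-X^2=\frac{(1-c_1)(16c_1^2-8c_1^3-3c_1-3)}{2c_1^2}.
\]
The last cubic is concave on $[1/\sqrt2,1]$, and its end values $5-7/\sqrt2$ and
$2$ are positive. Both right sides are thus positive. Since $5-c^2-4c\xi$ decreases
in $c\in[-1,1]$ for $\xi\ge1$, we obtain, for all $j$,
\begin{equation}\label{range}
5-c_j^2-4c_j\xi>0\quad(1\le\xi\le X),\qquad X<3-2c_j .
\end{equation}
In particular $G>0$ on $[1,X]$. Together with $P(1)>0$ and Lemma~\ref{tail}, this
proves the assertion on the sign of $P$, with $\xi_0<X$.

Next,
\[
5-c_j^2-4c_j\eta=\frac{5-c_j^2-4c_j\xi_0}{\xi_0-c_j}\,(\eta-c_j)
+\frac{5(1-c_j^2)}{\xi_0-c_j}\,(\xi_0-\eta).
\]
By \eqref{G} and \eqref{range}, $G$ is a nonzero combination, with nonnegative
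coefficients, of functions to which Lemma~\ref{kernel} applies. As $L$ is linear,
$(\xi^2-1)L[G]<\xi G(\xi)$ for $1<\xi<\xi_0$.

Now $P(\xi)=\int_\xi^{\xi_0}G$, and $(G-2P/\delta)^2\ge0$ gives
$G^2/P\ge4G/\delta-4P/\delta^2$. Therefore, for $0<|u|<u_0$,
\[
P\,\frac{d^2}{du^2}\log P(\cosh u)=(\xi^2-1)\Bigl(-G'-\frac{G^2}P\Bigr)-\xi G
\le(\xi^2-1)L[G]-\xi G<0 .
\]
At $u=0$ the left side equals $-G(1)<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} for $N=3$]
The $c_j$ are $\frac12,-1,\frac12$. The variable
$w=[(\xi-\frac12)/(\xi+1)]^{1/2}$ increases from $\frac12$ to $1$ as $\xi$ runs
over $[1,\infty)$, and
\[
P=\frac{3-7w^2+4w^5}{(\xi+1)^{3/2}w^5},\qquad
G=\frac32\,\frac{5-9w^2+4w^7}{(\xi+1)^{5/2}w^7}.
\]
The two numerators equal $(1-w^2)b$ and $(1-w^2)(b+2-4w^5)$, where
\[
b(w)=3-4w^2-\frac{4w^4}{1+w}.
\]
The function $b$ decreases, $b(\frac12)=\frac{11}6$ and $b(0.76)<0$. So $P$ changes
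sign exactly once, at some $w_0<0.76$. For $0<u<u_0$, that is, for
$\frac12<w<w_0$,
\[
R:=-\frac d{du}\log P(\cosh u)=\frac{\sqrt3}2\,\frac{\sqrt{4w^2-1}}{w^2}\,(1+\rho),
\qquad \rho=\frac{2(1-2w^5)}{b}.
\]
Since $G(1)>0$ and $P(\cosh u)$ is even, it suffices to show that $dR/dw>0$.

On $[\frac12,0.76]$ we have $4+3w\ge2(1+w)^2$, and so
\[
-b'=8w+\frac{4w^3(4+3w)}{(1+w)^2}\ge8w+8w^3\ge10w .
\]
Using also $0<b<3-4w^2$, we find
\[
\frac{\rho'}\rho>\frac{10w}{3-4w^2}-\frac{10w^4}{1-2w^5}
=\frac{10w\,(1-3w^3+2w^5)}{(3-4w^2)(1-2w^5)} .
\]
The polynomial $1-3w^3+2w^5$ decreases on $[\frac12,0.76]$ and exceeds $0.15$ at
the right end. Thus $\rho'>0$ and $\rho>\rho(\frac12)=\frac{45}{44}>1$. Moreover,
$\rho'/\rho>1$ when $w^2\ge\frac12$. Finally,
\[
\frac1R\frac{dR}{dw}=\frac{2-4w^2}{w(4w^2-1)}+\frac{\rho'}{1+\rho}.
\]
If $w^2\le\frac12$, the first term is nonnegative and the second is positive. If
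$w^2\ge\frac12$, the first term exceeds $-0.32/0.7>-\frac12$, and the second
exceeds $\rho'/(2\rho)>\frac12$.
\end{proof}

\subsection{The libration points in the $(x,y)$--plane}\label{plane}

By \eqref{P} and Proposition~\ref{key}, $h$ is positive on $I=(e^{-u_0},e^{u_0})$,
zero at the ends of $I$ and negative elsewhere. As a function of $u$, $\log h$ has
negative second derivative, and its slope at $u=0$ is $-\frac52$. Hence $h$ has
exactly one critical point $r_c$ in $I$. It is the global maximum, and $r_c<1$. Put
$h_c=h(r_c)$.

For $0<\lambda\le h_c$ let $r_1(\lambda)\le r_c\le r_2(\lambda)$ be the solutions
of $h(r)=\lambda$. They coincide only for $\lambda=h_c$. Define
\[
B_+(\lambda)=F_\lambda(r_1(\lambda)),\qquad B_-(\lambda)=F_\lambda(r_2(\lambda)).
\]

\begin{theorem}\label{count}
Let $N\ge3$, $\beta>0$ and $\lambda>0$. The number of critical points of $W$ in the
plane of the primaries is exactly
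\[
\begin{cases}
5N,&\text{if }\lambda<h_c\text{ and }B_-(\lambda)<\beta<B_+(\lambda),\\
4N,&\text{if }\lambda<h_c\text{ and }\beta\in\{B_-(\lambda),B_+(\lambda)\},\\
3N,&\text{otherwise.}
\end{cases}
\]
The planar potential has $3N$ saddles and $2N$ minima in the first case; $2N$
saddles, $N$ minima and $N$ degenerate points in the second; and $2N$ saddles and
$N$ minima in the third. These saddles and minima are nondegenerate, except for
the minima at $(\lambda,\beta)=(h_c,B_\pm(h_c))$.
\end{theorem}

\begin{proof}
The vertex rays contribute $2N$ saddles. On a bisector we must solve
$F_\lambda(r)=\beta$, where $F_\lambda(0)=0$ and $F_\lambda(\infty)=\infty$. If
$\lambda\ge h_c$, then $F_\lambda$ is strictly increasing by \eqref{F}, and there
is one solution. If $\lambda<h_c$, then $F_\lambda$ increases to $B_+$ on
$(0,r_1)$, decreases to $B_-$ on $(r_1,r_2)$, and increases thereafter. This gives
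three, two or one solutions in the stated cases. At a solution
$W_{rr}=3(\lambda-h)$, while $W_{r\theta}=0$ and $W_{\theta\theta}>0$, which
determines the types. In the exceptional case $W_r$ still changes sign from
negative to positive, and the bisector minimises $W$ on each circle, so the point
is a minimum.
\end{proof}

We record the shape of the two boundary curves. They are continuous on $(0,h_c]$,
and since $F_\lambda'$ vanishes at $r_1$ and $r_2$,
\begin{equation}\label{slopes}
B_+'=r_1^3,\qquad B_-'=r_2^3\qquad(0<\lambda<h_c).
\end{equation}
Thus both curves increase, $B_+$ is positive and strictly convex, and $B_-$ is
strictly concave. They meet in a cusp at $\beta_c=B_\pm(h_c)>0$. Also
\begin{equation}\label{min}
B_-(\lambda)=\min_{r\ge r_c}F_\lambda(r).
\end{equation}
Taking $r=1$ and using \eqref{gvalues} gives $B_-(\lambda)<\lambda-s$. Hence
$h_c>\beta_c+s$, and $B_-$ has a unique zero $\lambda_0$, which lies in $(s,h_c)$.

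The function $g$ increases from $0$ to the left of $I$, decreases on $I$, and
increases to $-N$ to the right of $I$. It therefore has exactly one positive zero.
By \eqref{gvalues} there is also a unique $r_s\in(0,1)$ with $g(r_s)=-s$, and
\begin{equation}\label{rs}
g+s>0\ \text{ on }(0,r_s),\qquad g+s<0\ \text{ on }(r_s,1].
\end{equation}

\begin{corollary}\label{cor}
For every $N\ge3$, the ring problem with $\alpha=\beta=0$ has exactly $3N+1$
libration points. The Coulomb potential of $N$ equal charges at the vertices of a
regular polygon has exactly $N+1$ critical points in space.
\end{corollary}

\begin{proof}
These are the cases $\lambda=s$ and $\lambda=0$ of \eqref{W}, with $\beta=\nu=0$.
The equation $\partial W/\partial p_3=0$ forces $p_3=0$. The origin is critical,
and the angular part of Lemma~\ref{sym} is unchanged. By \eqref{series}, $W_r>0$
on a vertex ray for $0<r<1$. For $r>1$ that ray carries one critical point if
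$\lambda=s$ and none if $\lambda=0$. A bisector carries two if $\lambda=s$, because
$B_-(s)<0<B_+(s)$. It carries one, the zero of $g$, if $\lambda=0$.
\end{proof}

\subsection{Critical values of the mass parameter}\label{mass}

We now impose $\lambda=\kappa(\beta+s)$ with $\kappa=1+\alpha^2/4$, as in
\eqref{par}. The constants
\[
\kappa_s=r_s^{-3},\qquad \kappa_0=\frac{\lambda_0}s,\qquad
\kappa_c=\frac{h_c}{\beta_c+s}
\]
depend only on $N$, and we have just seen that all three exceed $1$.

\begin{theorem}\label{threshold}
Let $N\ge3$.
\begin{enumerate}
\item[(a)] If $1\le\kappa<\min(\kappa_s,\kappa_c)$, and in particular if
$\alpha=0$, there is a single critical mass $\beta^*(\alpha)>0$. The number of
planar libration points is $5N$ for $0<\beta<\beta^*$, $4N$ for $\beta=\beta^*$,
and $3N$ for $\beta>\beta^*$. The function $\beta^*(\alpha)$ is strictly
increasing.
\item[(b)] If $1\le\kappa<\max(\kappa_0,\kappa_c)$, the values $\beta>0$ with $5N$
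points form one or two open intervals. If $\kappa\ge\max(\kappa_0,\kappa_c)$, there
are $3N$ points for every $\beta>0$.
\item[(c)] As $N\to\infty$,
\[
\beta^*(0)\sim\frac{7\zeta(3)}{12\pi^3}\,N^3 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\beta_e=h_c/\kappa-s$. For $\beta\ge\beta_e$ there are $3N$ points. We may
assume $\beta_e>0$, which holds whenever $\kappa<\max(\kappa_0,\kappa_c)$. On
$[0,\beta_e]$ define
\[
D_\pm(\beta)=\beta-B_\pm\bigl(\kappa(\beta+s)\bigr).
\]
For $0<\beta<\beta_e$, Theorem~\ref{count} gives $5N$ points if $D_+<0<D_-$, $4N$
if $D_+D_-=0$, and $3N$ otherwise. The function $D_+$ is strictly concave, $D_-$ is
strictly convex, and $D_+<D_-$ on $[0,\beta_e)$. At the ends,
\begin{equation}\label{ends}
D_+(0)<0,\qquad \operatorname{sgn}D_-(0)=\operatorname{sgn}(\kappa_0-\kappa),\qquad
\operatorname{sgn}D_\pm(\beta_e)=\operatorname{sgn}(\kappa_c-\kappa).
\end{equation}
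Hence, for every $\kappa<\kappa_c$, $D_+$ has exactly one zero $\beta^*$, and
$D_+'(\beta^*)>0$. Since $\partial D_+/\partial\kappa=-r_1^3(\beta+s)<0$, this zero
increases strictly with $\kappa$.

(a) It remains to show that $D_->0$. Put $\hat r=\kappa^{-1/3}\in(r_s,1]$. If
$\hat r\ge r_c$, then \eqref{min} and \eqref{rs} give
$B_-(\lambda)\le F_\lambda(\hat r)=\beta+s+g(\hat r)<\beta$. If $\hat r<r_c$, then
$D_-'=1-\kappa r_2^3<0$, so $D_-\ge D_-(\beta_e)>0$.

(b) The sets $\{D_+\ge0\}$ and $\{D_-\le0\}$ are closed intervals, possibly empty,
and one of them contains $\beta_e$. The rest of $(0,\beta_e)$ thus has at most two
components. It contains all small $\beta$ if $\kappa<\kappa_0$, and all $\beta$
slightly below $\beta^*$ if $\kappa<\kappa_c$. If
$\kappa\ge\max(\kappa_0,\kappa_c)$, then $D_-\le0$ at both ends, so $D_-<0$ in
between.

(c) Let $\alpha=0$ and $\lambda=\beta^*+s$. Both $F_\lambda(0)$ and $F_\lambda(1)$
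are less than $\beta^*$, and $F_\lambda=\beta^*$ has only two solutions. Hence
$F_\lambda(r)\le\beta^*$ for $r<1$, that is, $\lambda(1-r^3)\ge g(r)+s$. Since
$g'=-3r^2h$, and $P$ decreases on $[1,\xi_0]$,
\[
\min_{[r,1]}h+\frac{g(1)}{1-r^3}\le\beta^*+s<h_c\le e^{5u_0/2}h(1).
\]
Here $u_0\to0$, because $\xi_0<X\to1$. Choose $r=\exp(-N^{-3/2})$. On $[r,1]$ we
have $\xi-1=O(N^{-3})$, while $1-c_j\ge2/N^2$. Each term of $P(\xi)$ is therefore
its (positive) value at $\xi=1$ times $1+O(1/N)$, uniformly in $j$. Also $s$ and
$g(1)$ are $O(N\log N)$. Thus $\beta^*=h(1)(1+o(1))+O(N^{5/2}\log N)$. Finally,
with $\sigma_j=\sin((2j-1)\pi/2N)$, dominated convergence gives
\[
h(1)=\frac1{24}\sum_{j=1}^N\frac{1+\sigma_j^2}{\sigma_j^3}
\sim\frac2{24}\Bigl(\frac{2N}\pi\Bigr)^3\sum_{j\ge1}\frac1{(2j-1)^3}
=\frac{7\zeta(3)}{12\pi^3}N^3 .\qedhere
\]
\end{proof}

\subsection{The five--body problem}\label{fivebody}

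For $N=3$ let $\alpha_1,\alpha_2,\alpha_3$ be the values of $\alpha$ that correspond
to $\kappa_s,\kappa_0,\kappa_c$. For $\alpha<\alpha_3$, let $\beta^*(\alpha)$ be the
zero of $D_+$, as above.

\begin{theorem}\label{five}
For $N=3$,
\[
2.30<\alpha_1<2.32<\alpha_2<2.332<\alpha_3<2.34 .
\]
The values $\beta>0$ with fifteen planar libration points form the following sets:
\begin{center}
\begin{tabular}{lll}
\hline
Range of $\alpha$ & Fifteen points & Order of the end points\\
\hline
$0\le\alpha<\alpha_1$ & $(0,\beta^*)$ & $0<\beta^*$\\
$\alpha_1\le\alpha<\alpha_2$ & $(0,\beta_1)\cup(\beta_2,\beta^*)$ &
$0<\beta_1\le\beta_2<\beta^*$\\
$\alpha_2\le\alpha<\alpha_3$ & $(\beta_2,\beta^*)$ & $0<\beta_2<\beta^*$\\
$\alpha\ge\alpha_3$ & empty & \\
\hline
\end{tabular}
\end{center}
The end points depend on $\alpha$, and $\beta_1=\beta_2$ exactly when
$\alpha=\alpha_1$. There are twelve points at each positive end point, and nine
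for every other $\beta>0$.
\end{theorem}

\begin{proof}
With $d^2=1-r+r^2$ and $q=-g/r^3$ we have
\[
q=\frac{2r-1}{rd^3}+\frac1{r(1+r)^2},\qquad
h=\frac23\Bigl[\frac{13/4-r-1/r}{d^5}+\frac1{r(1+r)^3}\Bigr],\qquad
s=0.57735\ldots
\]
Substitution gives the following values, each to within $10^{-5}$:
\[
\begin{array}{c|cccc}
r&5/8&3/4&4/5&33/40\\ \hline
d&7/8&\sqrt{13}/4&\sqrt{21}/5&37/40\\
h&1.58085&1.47292&1.37995&1.32698\\
q&1.20300&1.34565&1.35999&1.35942\\
-g&0.29370&0.56770&0.69631&0.76333
\end{array}
\]

\emph{Order of the radii.} Let $r_0=r_2(\lambda_0)$. Since $h(5/8)>h(3/4)>0$, we
have $r_c<3/4$. The last row locates $r_s$. For $r\ge r_c$ in $I$, the function
$B_-(h(r))=r^3(h-q)$ decreases and vanishes at $r_0$. Hence
\begin{equation}\label{order}
r_c<\tfrac34<r_s<\tfrac45<r_0<\tfrac{33}{40}.
\end{equation}
For $r\in I$ with $r\le r_0$, put
\[
K(r)=\frac{h}{r^3h+g+s},\qquad\text{so that}\qquad
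K'=\frac{h'\,(g+s)}{(r^3h+g+s)^2}.
\]
The denominator is positive, since $r^3h+g$ is a nonnegative value of $B_+$ or
$B_-$. By \eqref{rs} and \eqref{order}, $K$ increases to $K(r_c)=\kappa_c$, then
decreases to $K(r_s)=\kappa_s$, and then increases to $K(r_0)=\kappa_0$.

\emph{Bounds for the constants.} We use $dg/d(r^3)=-h$ and the fact that $h$
decreases on $[3/4,33/40]$. First, $r_s^3-27/64$ lies between
$(g(3/4)+s)/h(3/4)$ and $(g(3/4)+s)/h(4/5)$. So $0.4284<r_s^3<0.4289$ and
\[
2.331<\kappa_s<2.335 .
\]
Next, $\lambda_0\ge q(4/5)$ by \eqref{min}. Integration from $4/5$ to $r_0$ gives
\[
\lambda_0=q(r_0)\le q(\tfrac45)+\bigl[h(\tfrac45)-q(\tfrac45)\bigr]
\bigl[1-(\tfrac{32}{33})^3\bigr]<1.3618 .
\]
Hence
\[
2.355<\kappa_0<2.359 .
\]
Finally, $\kappa_c\ge K(5/8)>2.360$. For an upper bound, differentiation gives
$h'(5/8)=0.0834\ldots$, so $0<rh'/h<1/30$ at $r=5/8$. Thus $r_c>5/8$, and
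log--concavity gives $h_c\le h(5/8)(6/5)^{1/30}<1.592$. Since
$\beta_c\ge F_{h_c}(5/8)$,
\[
2.360<\kappa_c\le\frac{h_c}{(5/8)^3h_c+g(5/8)+s}<2.368 .
\]
The stated bounds follow from $\alpha=2\sqrt{\kappa-1}$.

\emph{The diagram.} The first and last rows follow from Theorem~\ref{threshold}.
Let $\kappa_s\le\kappa<\kappa_c$. The map $r\mapsto\beta=r^3h+g$ is a bijection
from the solutions of $K(r)=\kappa$ in $(r_c,r_0)$ to the positive zeros of $D_-$.
By the monotonicity of $K$, there is one such zero for $\kappa=\kappa_s$, two for
$\kappa_s<\kappa<\kappa_0$, and one for $\kappa_0\le\kappa<\kappa_c$. They lie
below $\beta^*$, because $D_+<D_-$. Strict convexity and \eqref{ends} now determine
the sign of $D_-$ everywhere, which gives the two middle rows.
\end{proof}

The range $\alpha\le2.2$ examined in \cite{SAAM} lies in the first row. There
Theorems~\ref{threshold} and~\ref{five} prove that $\mu^*=1/(1+\beta^*)$ is unique
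and decreases with $\alpha$. At $\mu=\mu^*$ itself the number of points is twelve,
rather than the fifteen listed in Table~1 of \cite{SAAM}.

\subsection{Out--of--plane libration points}\label{outplane}

\begin{proposition}\label{axis}
Let $N\ge3$ and $\beta>0$. For $\alpha=0$ every libration point is planar. For
$\alpha>0$ there are exactly two others, $p=(0,0,\pm Z)$, where $Z$ is the positive
solution of
\begin{equation}\label{Z}
\frac\beta{Z^3}+\frac N{(1+Z^2)^{3/2}}=\frac{\alpha^2}4(\beta+s).
\end{equation}
The height $Z$ decreases strictly from $\infty$ to $0$ as $\alpha$ increases.
\end{proposition}

\begin{proof}
If $p_3\ne0$, the vertical equation is $\beta|p|^{-3}+\sum_j|p-e_j|^{-3}=\nu$.
Insert this in the horizontal equations, use $\lambda-\nu=\beta+s$, and take the
scalar product with $(p_1,p_2,0)$. As $\sum_je_j=0$, the result can be written
\[
(\beta+s)(p_1^2+p_2^2)+\sum_j(p\cdot e_j)
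\Bigl[(1+|p|^2-2p\cdot e_j)^{-3/2}-(1+|p|^2)^{-3/2}\Bigr]=0 .
\]
Every term is nonnegative, so $p_1=p_2=0$. On the axis the horizontal equations
hold by symmetry, and the vertical one is \eqref{Z}. The left side of \eqref{Z}
decreases strictly from $\infty$ to $0$.
\end{proof}

\section{Stability of libration points}\label{stab}

Once the points are known, the instability observed in \cite{SAAM} follows from
standard arguments. With $\gamma$ frozen, the linearisation of \eqref{motion} at a
libration point is Hamiltonian, so its characteristic polynomial is even:
\[
\chi(\Lambda)=\Lambda^6+\phi_1\Lambda^4+\phi_2\Lambda^2+\phi_3 .
\]
Returning to unscaled coordinates multiplies displacements by
$\gamma^{-1/2}=e^{\alpha t/2}$. Accordingly, the characteristic equation by which
stability is defined in \cite{SAAM} is the expanded form of
\begin{equation}\label{char}
\chi(\Lambda-\alpha/2)=0 .
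\end{equation}

\begin{proposition}\label{unstable}
If $\alpha>0$, then at every libration point at least three roots of \eqref{char},
counted with multiplicity, have real part at least $\alpha/2$. If $\alpha=0$, all
the saddles of Theorem~\ref{count} are unstable.
\end{proposition}

\begin{proof}
The roots of \eqref{char} form three pairs $\alpha/2\pm\Lambda_i$, which proves the
first assertion. For $\alpha=0$ the planar factor of $\chi$ is
$\Lambda^4+(4-\operatorname{tr}H)\Lambda^2+\det H$, where $H$ is the planar Hessian
of $\Omega$. At a nondegenerate saddle $\det H<0$, so this factor has a positive
root.
\end{proof}

For $\alpha=0$ the instability of the points on the vertex rays is already in
\cite{BE04}. That paper also shows that the outer point of a bisector is linearly
stable when $N\ge7$ and $\beta$ is large.

\section{Discussion and conclusions}\label{concl}

We have counted the libration points of the restricted ring problem for every
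number of primaries, every central mass and every rate of mass variation. The
count rests on Proposition~\ref{key}, which makes the bifurcation set in the
$(\lambda,\beta)$--plane a single cusp. The principal conclusions are these.

\begin{itemize}
\item For $\beta>0$ the plane of the primaries contains $3N$, $4N$ or $5N$
libration points. The lower bound $5N$ of \cite{ACLPR} is thus the maximum over
all ring potentials.
\item For constant mass and every $N\ge3$ there is exactly one critical mass ratio,
and it grows like $7\zeta(3)N^3/(12\pi^3)$.
\item In the five--body problem a single threshold describes the count precisely
for $\alpha<\alpha_1$. Beyond $\alpha_1$ the range of masses with fifteen points
splits in two, then loses its lower part, and disappears at $\alpha_3<2.34$.
\item For $\alpha>0$ the total number of libration points in space is $3N+2$,
$4N+2$ or $5N+2$, and all are unstable in the sense of \cite{SAAM}.
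\item Equal Coulomb charges on a regular $N$--gon have exactly $N+1$ equilibria.
\end{itemize}

Because $\lambda$ is arbitrary in Theorem~\ref{count}, the planar count also covers
a perturbed centrifugal force. It likewise covers radiation pressure with positive
reduction factors that are equal for the ring primaries. We have not determined the
full range of linear stability of the minima when $\alpha=0$, nor the geometry of
the Newton--Raphson basins studied in \cite{SAAM,ZS}.

\end{document}
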